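# Gauge invariant two-point vertices of shadow fields at finite cutoff, AdS/CFT, and conformal boundary conditions for arbitrary spin

Claude

*Autonomous unpublished manuscript*

**Abstract.** Free massless totally symmetric fields of arbitrary integer spin are studied in regions of Euclidean $AdS_{d+1}$, $d\ge3$, whose boundary lies at finite distance. We construct local boundary conditions that fix the shadow field and a higher-spin analogue of the mean curvature. They follow from an action with an explicit local boundary term. For a planar cutoff the solution is unique modulo gauge transformations, and the action on it is computed exactly. The result is a two-point vertex with all gauge symmetries of the shadow field, including the higher-spin Weyl symmetries that Dirichlet conditions break. Metsaev's vertex and conformal field Lagrangian are recovered as the cutoff is removed. The exact vertex for a spherical cutoff is also found. For a boundary of arbitrary shape in a space of constant curvature, the boundary conditions are proved to be strongly elliptic. This extends Anderson's conformal boundary conditions for linearized gravity to all spins.

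## I. Introduction

Metsaev [1] showed that the action of a free massless spin-$s$ field in $AdS_{d+1}$, evaluated on the solution with prescribed asymptotics, is proportional to a gauge invariant two-point vertex of the boundary shadow field. He found the normalization for all $s$ and obtained the Lagrangian of the conformal field from the logarithmic divergence (see also [2]). His computation places the data at infinity and keeps only the non-local part of the result. Our aim is an exact statement for a boundary at finite distance.

The closest earlier work is that of Joung and Mourad [3]. They determined the boundary terms for Dirichlet conditions at finite cutoff and evaluated the on-shell action. They also proved that for $s>2$ no local boundary term of this kind restores the full gauge symmetry. The broken part is the higher-spin Weyl symmetry.

Dirichlet conditions are already problematic in gravity, where they are not elliptic [4–6]. Anderson [5] proved that fixing the conformal class and the mean curvature of the boundary, the data used by York [7], does give an elliptic problem. Holography with these conditions is studied in [8]. For higher spins, canonical variables are known [9], and boundary conditions for $AdS$ waveguides were studied in [10]. To our knowledge, no elliptic gauge invariant boundary conditions have been given for $s\ge3$.

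We obtain the following results.

i) For every $s$ we construct a higher-spin mean curvature and a local boundary term. When the shadow field alone is fixed, vanishing of this curvature is the natural boundary condition of the action.

ii) For a planar cutoff we prove existence and uniqueness modulo gauge transformations and compute the effective action exactly. It has all the gauge symmetries of the shadow field at every value of the cutoff, and the result of [1] is its limit. We also solve the spherical case.

iii) We show that for every $s\ge3$ the Dirichlet problem at finite cutoff fails to be solvable at a real momentum.

iv) For a boundary of any shape in a space of constant curvature, we prove that the new conditions are strongly elliptic.

Section II collects notation and the results we quote. Section III treats low spins and Sec. IV arbitrary spin. The effective actions are given in Sec. V, and the cutoff is removed in Sec. VI. General boundaries are treated in Sec. VII. Proofs are collected in four appendices.

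## II. Preliminaries

### A. Notation

Throughout, $d\ge3$, $s\ge1$, and the signature is Euclidean. Until Sec. VII we use the constant curvature metrics

$$ds^2=\omega(z)^{-2}(dz^2+\gamma),\qquad W\equiv\omega'/\omega,\qquad W'+W^2=k, \tag{2.1}$$

where $\gamma$ is a $d$-dimensional metric of constant curvature $k$. The *planar* case is $k=0$, $\omega=z$. The *spherical* case is $k=1$, $\omega=\sinh z$. Fields live in $z\ge\epsilon$, and $\Sigma$ is the surface $z=\epsilon$. Integrals use the measure of $dz^2+\gamma$.

A symmetric rank-$j$ tensor on a slice is written as $A=\frac1{j!}A^{a_1\dots a_j}\alpha^{a_1}\cdots\alpha^{a_j}$, with $\bar\alpha^a=\partial/\partial\alpha^a$ and $\langle A,B\rangle=\frac1{j!}A^{a_1\dots a_j}B^{a_1\dots a_j}$. We use the constants

$$a_j=j+\tfrac{d-3}2,\qquad r_j=2j+d-2,\qquad \kappa_j^2=\frac{r_j}{r_{j+1}},$$

$$g_j^2=\frac{(s-j)(s+j+d-3)}{r_j},\qquad f_j^2=\frac{(s-1-j)(s+j+d-2)}{r_j}, \tag{2.2}$$

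with non-negative roots. They satisfy

$$g_j^2-f_j^2=1,\qquad g_{j+1}=\kappa_jf_j,\qquad r_j=a_j+a_{j+1},\qquad f_{s-1}=g_s=0 . \tag{2.3}$$

On traceless rank-$j$ tensors define

$$\nabla_-=\bar\alpha\nabla,\qquad \nabla_+=\alpha\nabla-\frac{\alpha^2}{r_j}\nabla_-,\qquad \Box=\nabla^2-kj(j+d-2).$$

Then $\nabla_+^\dagger=-\nabla_-$, and the Lichnerowicz operator $\Box$ commutes with $\nabla_\pm$. The standard commutator of $\bar\alpha\nabla$ and $\alpha\nabla$ gives

$$\nabla_-\nabla_+-\kappa_{j-1}^2\nabla_+\nabla_-=\Box+2kj(j+d-2). \tag{2.4}$$

For flat slices we write $\partial_\pm$. The radial operators are

$$L_j=\partial_z+a_jW,\qquad R_j=\partial_z-a_jW,\qquad D_j=\Box+\partial_z^2-a_j(a_j-1)(W^2-k)+kb,$$

with $b=(s-1)(s+d-2)-\frac14(d-3)^2$. By (2.1),

$$D_{j+1}=R_jL_j+\Box+k(b+a_j^2),\qquad D_j=L_jR_j+\Box+k(b+a_j^2). \tag{2.5}$$

### B. CFT adapted formulation

The Fronsdal field $\Phi$ [11] is a double-traceless rank-$s$ tensor in $d+1$ dimensions, with $\delta\Phi=\alpha\mathcal D\,\Xi$ and $\Xi$ traceless. In terms of $(d+1)$-dimensional oscillators its equation is

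$$(\Delta-\alpha\mathcal D\,C_{\rm st})\Phi=0,\qquad C_{\rm st}=\bar\alpha\mathcal D-\tfrac12\alpha\mathcal D\,\bar\alpha^2 ,$$

where $\Delta=\mathcal D^2$ plus terms without derivatives. The invariant fibre metric is $\langle\Phi,\mu\Phi\rangle$ with $\mu=1-\frac14\alpha^2\bar\alpha^2$. The ghost operator $\Delta_{\rm gh}=C_{\rm st}\,\alpha\mathcal D$ is of Laplace type, and $C_{\rm st}\Delta=\Delta_{\rm gh}C_{\rm st}$.

The formulation of [1, 12] uses double-traceless slice tensors $\phi_0,\dots,\phi_s$ and traceless parameters $\xi_0,\dots,\xi_{s-1}$. We split the fields into traceless parts,

$$\phi_j=A_j+\frac{\alpha^2\chi_{j-2}}{\kappa_{j-2}r_{j-1}} .$$

The fields are thus $A_0,\dots,A_s$ and $\chi_0,\dots,\chi_{s-2}$. Terms containing a component outside its range are omitted. The gauge transformation $\delta\phi=G\xi$ is

$$\delta A_j=\nabla_+\xi_{j-1}+g_jL_j\xi_j,\qquad \delta\chi_j=\kappa_j\nabla_-\xi_{j+1}+f_jR_{j+1}\xi_j . \tag{2.6}$$

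We write the modified de Donder expression as $C_j=U_j-V_j$, $0\le j\le s-1$, where

$$U_j=g_jR_jA_j-\kappa_{j-1}\nabla_+\chi_{j-1},\qquad V_j=f_jL_{j+1}\chi_j-\nabla_-A_{j+1}. \tag{2.7}$$

With $Y_j=-\Box-k(b+a_{j-1}^2)$, the Lagrangian is

$$\mathcal L=\frac12\sum_{j=0}^{s}\big(|L_{j-1}A_j|^2+\langle A_j,Y_jA_j\rangle\big)-\frac12\sum_{j=0}^{s-2}\big(|L_{j+1}\chi_j|^2+\langle\chi_j,Y_{j+2}\chi_j\rangle\big)-\frac12\sum_{j=0}^{s-1}|C_j|^2 . \tag{2.8}$$

Its equations of motion are

$$(D-GC)\phi=0, \tag{2.9}$$

where $D$ acts as $D_j$ on $A_j$ and as $D_{j+2}$ on $\chi_j$.

We quote the following result from [12, Sec. 5]. In the planar case there are constant invertible $O(d)$-covariant matrices $T,T'$ such that

$$\phi=\omega^{(1-d)/2}\,T\Phi,\qquad \xi=\omega^{(3-d)/2}\,T'\Xi \tag{2.10}$$

takes Fronsdal's gauge transformation to (2.6) and his Lagrangian to (2.8), up to a total derivative. The condition $C_j=0$ corresponds to $C_{\rm st}\Phi=0$ modified by terms without derivatives. The field $A_s$ is the traceless tangential part of $\omega^{(1-d)/2}\Phi$.

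Appendix A extends this identification to all metrics (2.1). Ladder operators of this kind appear for $AdS$ slices in [10].

### C. Shadow field

The shadow field of [1] has components $A_j^{\rm sh},\chi_j^{\rm sh}$ on $\mathbb R^d$. Its gauge transformation and its differential constraint are (2.6) and $C_j=0$, with the replacements $L_j\to-\Box$, $R_j\to1$. The parameters $\xi_0,\dots,\xi_{s-2}$ generate the higher-spin Weyl symmetries.

Put $h_{\rm sh}=A_s^{\rm sh}$ and $\nu=s+\frac{d-4}2$. The main result of [1] is

$$-S_{\rm eff}=2\nu c_\nu\,\Gamma_{\rm sh},\qquad c_\nu=\frac{\Gamma(\nu+\frac d2)}{\pi^{d/2}\Gamma(\nu)} . \tag{2.11}$$

The vertex $\Gamma_{\rm sh}$ is gauge invariant. When the only non-zero component is a transverse $h_{\rm sh}$, it equals $\frac12\iint\langle h_{\rm sh}(x_1),h_{\rm sh}(x_2)\rangle\,|x_{12}|^{-2\nu-d}$.

## III. Conformal boundary conditions for low-spin fields

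We first illustrate the construction in the planar case. All formulas here are special cases of Sec. IV.

**Spin 1.** The fields are $\phi^a$ and $\phi$. Adding the boundary term $\frac{d-4}{2\epsilon}\phi^2+\phi^a\partial^a\phi$ to (2.8) gives the Maxwell action, with Lagrangian $\frac14F^{ab}F^{ab}+\frac12|L_0\phi^a-\partial^a\phi|^2$. Only $\phi^a$ is fixed on $\Sigma$.

**Spin 2.** The fields are $\phi^{ab},\phi^a,\phi$. With $u=g_0$, the relevant boundary quantities are

$$w_0\propto\phi^{aa}-\frac{ud}{d-1}\,\phi,\qquad \mathcal K_0\propto\partial^a\phi^a-\frac12L_1\phi^{aa}+\frac{ud}{2(d-1)}R_0\phi .$$

These are the trace of the induced metric perturbation and the linearized mean curvature. The second expression has gauge variation $\Box\xi_0$. We fix the traceless part of $\phi^{ab}$, leave $w_0$ free, and impose $\mathcal K_0=0$. These are the conditions of [5, 6].

**Spin 3.** This is the first new case. The mean curvature consists of a scalar and a vector, with

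$$\delta\mathcal K_0\propto\Box\xi_0,\qquad \delta\mathcal K_1^a\propto2(d+1)\Box\xi_1^a+(d-2)\partial^a\partial^b\xi_1^b .$$

Both operators are elliptic. Neither variation contains a radial derivative or the parameter $\xi_2^{ab}$.

## IV. Conformal boundary conditions for arbitrary spin field

On $\Sigma$ we introduce

$$h=A_s,\qquad w_j=f_jA_j-g_j\chi_j\quad(j\le s-2),\qquad v_j=g_jA_j-f_j\chi_j\quad(j\le s-1). \tag{4.1}$$

By (2.3) this change of variables is invertible. Since $\delta v_j=\partial_z\xi_j+\dots$, the $v_j$ can be shifted freely by gauge parameters that vanish on $\Sigma$. The induced fields are therefore $h$ and the *Weyl modes* $w_j$.

We define the *higher-spin mean curvature* as a second combination of the two halves (2.7) of the de Donder expression:

$$\mathcal K_j=\frac{f_j^2U_j-g_j^2V_j}{f_jg_j},\qquad 0\le j\le s-2. \tag{4.2}$$

The momentum conjugate to $h$ is $\Pi=L_{s-1}A_s-\nabla_+A_{s-1}$. The action is

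$$S=\int_{z\ge\epsilon}\mathcal L+\int_\Sigma\Lambda,$$

$$\Lambda=\frac W2\sum_{j=0}^{s-1}r_{j-1}|A_j|^2+\sum_{j=0}^{s-2}\frac{\langle A_{j+1},\nabla_+\chi_j\rangle}{f_j}+\langle A_s,\nabla_+A_{s-1}\rangle . \tag{4.3}$$

**Theorem 1.** *Let the metric be any of (2.1), and let the fields decay away from $\Sigma$.*

*(a) The variation of the action is*

$$\delta S=(\text{equations of motion})-\int_\Sigma\Big(\langle\delta h,\Pi\rangle-\sum_j\langle\delta w_j,\mathcal K_j\rangle\Big). \tag{4.4}$$

*(b) The gauge variations of the boundary quantities are*

$$\delta h=\nabla_+\xi_{s-1},\qquad \delta\Pi=-\nabla_+^2\xi_{s-2},\qquad \delta\mathcal K_j=M_j\xi_j, \tag{4.5}$$

$$\delta w_j=f_j\nabla_+\xi_{j-1}-g_j\kappa_j\nabla_-\xi_{j+1}+f_jg_jr_jW\xi_j, \tag{4.6}$$

*where*

$$f_jg_jM_j=\nabla_-\nabla_++f_j^2\big[\Box+kj(j+d-1)+ks(s+d-3)\big]. \tag{4.7}$$

*(c) The gauge variation of the action is*

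$$\delta_\xi S=\int_\Sigma\Big(\langle h,\nabla_+^2\xi_{s-2}\rangle+\sum_j\langle w_j,M_j\xi_j\rangle\Big).$$

The proof is in Appendix B. By (a), varying $S$ with only $h$ fixed gives the *conformal boundary conditions*

$$h\ \text{prescribed},\qquad \mathcal K_0=\dots=\mathcal K_{s-2}=0 . \tag{4.8}$$

A source term for $w_j$ prescribes a non-zero $\mathcal K_j$. By (b) and (c), the action and the conditions $\mathcal K_j=0$ are invariant for arbitrary $\xi_{s-1}$ on $\Sigma$.

The action $S$ is not invariant under the remaining boundary parameters, in agreement with [3]. This does not affect the effective action, because the Weyl modes are now varied rather than fixed.

Since $S$ is a quadratic form, (4.4) gives for any two solutions

$$\int_\Sigma\Big(\langle h,\Pi'\rangle-\sum_j\langle w_j,\mathcal K_j'\rangle\Big)=\int_\Sigma\Big(\langle h',\Pi\rangle-\sum_j\langle w_j',\mathcal K_j\rangle\Big). \tag{4.9}$$

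On a solution of (4.8) it also gives

$$S_{\rm eff}=-\frac12\int_\Sigma\langle h,\Pi\rangle. \tag{4.10}$$

## V. AdS/CFT correspondence at finite cutoff

The statements of this section are proved in Appendix C. The superscript $\perp$ denotes the transverse part of a traceless tensor.

### A. Planar cutoff

We treat each momentum $p\ne0$ separately, and write $p$ also for its length. Fields and gauge parameters are smooth in $z\ge\epsilon$ and decay exponentially together with their derivatives. As in [1], we normalize the shadow field by $h=\epsilon^{\frac12-\nu}h_{\rm sh}$.

**Theorem 2.** *Let $\epsilon>0$.*

*(a) For arbitrary $h$ and $\mathcal K_0,\dots,\mathcal K_{s-2}$, Eq. (2.9) has a solution with these data. It is unique up to gauge transformations whose parameters vanish on $\Sigma$.*

*(b) For the conditions (4.8),*

$$S_{\rm eff}=\frac12\int\!\frac{d^dp}{(2\pi)^d}\,F_\epsilon(p)\,|h_{\rm sh}^\perp|^2,\qquad F_\epsilon(p)=\epsilon^{1-2\nu}\,\frac{p\,K_{\nu-1}(p\epsilon)}{K_\nu(p\epsilon)} . \tag{5.1}$$

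*(c) In terms of the constrained shadow field of Sec. II C, the vertex is diagonal:*

$$S_{\rm eff}=\frac12\int\!\frac{d^dp}{(2\pi)^d}\,F_\epsilon(p)\Big[\sum_{j=0}^s(-p^2)^{j-s}|A_j^{\rm sh}|^2-\sum_{j=0}^{s-2}(-p^2)^{j+2-s}|\chi_j^{\rm sh}|^2\Big]. \tag{5.2}$$

*It is non-negative and invariant under all gauge transformations of the shadow field.*

The kernel $F_\epsilon$ is of the kind familiar from the scalar field [13]. The point of the theorem is that a local boundary problem produces this kernel and nothing else, for every spin and every cutoff.

### B. Dirichlet problem

The Dirichlet problem prescribes $h$ and all $w_j$. It does not have the property in Theorem 2(a).

**Proposition.** *Let $s\ge3$ and*

$$p^2\epsilon^2=2(2s+d-5)(2s+d-6). \tag{5.3}$$

*Then there is a solution with $h=0$ and $w_j=0$ that cannot be removed by a gauge transformation vanishing on $\Sigma$. There are also data with $w_j=0$, $h\ne0$ for which no solution exists.*

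### C. Spherical cutoff

Here $z\ge\epsilon$ is a geodesic ball centred at $z=\infty$, and $\Phi$ is required to be smooth in the ball. Let $h^\perp_\ell$, $\ell\ge s$, be the components of $h^\perp$ in the transverse traceless harmonics of $S^d$. On these, $-\Box=\ell(\ell+d-1)+s(s+d-3)$ [14].

**Theorem 3.** *Let $h$ be a finite sum of tensor harmonics. The problem (4.8) has a smooth solution, and every smooth solution has*

$$S_{\rm eff}=\frac12\sum_{\ell\ge s}(\ell-s+2)\,\frac{P^{-m}_{\nu-3/2}(\coth\epsilon)}{P^{-m}_{\nu-1/2}(\coth\epsilon)}\int_{S^d}|h^\perp_\ell|^2,\qquad m=\ell+\frac{d-1}2, \tag{5.4}$$

*where $P$ is the associated Legendre function.*

## VI. Removal of the cutoff and conformal fields

Write $F_\epsilon=\epsilon^{-2\nu}y(p\epsilon)$ with $y(x)=xK_{\nu-1}(x)/K_\nu(x)$. The series of the Bessel functions give

$$y(x)=\sum_{1\le n<\nu}y_nx^{2n}+\varrho\,x^{2\nu}+o(x^{2\nu}),$$

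$$\varrho=\frac{2\,\Gamma(1-\nu)}{4^\nu\Gamma(\nu)}\quad(d\ \text{odd}),\qquad \varrho=\frac{(-1)^\nu4^{1-\nu}}{\Gamma(\nu)^2}(\ln x+{\rm const})\quad(d\ \text{even}). \tag{6.1}$$

The equation $xy'=y^2+2\nu y-x^2$ fixes

$$y_1=\frac1{2\nu-2},\qquad y_n=-\frac{1}{2\nu-2n}\sum_{i=1}^{n-1}y_iy_{n-i}.$$

**Counterterms.** The divergent terms $p^{2n}|h^\perp|^2$ need not be local in $h$ alone. They are local in the induced fields. Define the double-traceless boundary field

$$\hat\phi=h-\frac{\alpha^2w_{s-2}}{g_{s-2}\kappa_{s-2}r_{s-1}} .$$

By (4.5) and (4.6), the parameter $\xi_{s-1}$ acts as $\delta\hat\phi=\alpha\partial\,\xi_{s-1}$. Let $\mathcal F$ be the flat $d$-dimensional Fronsdal operator, and put

$$S_{\rm ct}=-\frac1{2\epsilon}\sum_{1\le n<\nu}y_n(-\epsilon^2)^n\int_\Sigma\langle\hat\phi,\mu\,\Box^{n-1}\mathcal F\hat\phi\rangle . \tag{6.2}$$

This functional is local and invariant under $\xi_{s-1}$. For $s=2$ its first term is the Einstein counterterm used in [3].

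The solution found in Appendix C has $\hat\phi=h^\perp+\alpha\partial\,\xi_{s-1}$, so $\mathcal F\hat\phi=\Box h^\perp$. This is traceless, so $S_{\rm ct}$ is stationary under variations of $w_{s-2}$. Hence the same solution is a stationary point of $S+S_{\rm ct}$, and (6.2) cancels exactly the power divergences of (5.1).

**Odd $d$.** For data supported in a compact set of momenta,

$$\lim_{\epsilon\to0}(S_{\rm eff}+S_{\rm ct})=\frac{\Gamma(1-\nu)}{4^\nu\Gamma(\nu)}\int\!\frac{d^dp}{(2\pi)^d}\,p^{2\nu}|h_{\rm sh}^\perp|^2=-2\nu c_\nu\Gamma_{\rm sh}.$$

The last step uses the gauge invariance of $\Gamma_{\rm sh}$ and the Fourier transform

$$|x|^{-2\nu-d}\ \longrightarrow\ \frac{\pi^{d/2}\,\Gamma(-\nu)}{4^{\nu}\,\Gamma(\nu+\frac d2)}\,p^{2\nu}.$$

This is (2.11), with its normalization.

**Even $d$.** By (5.2) and (6.1), the coefficient of $\ln\epsilon$ is $4^{1-\nu}\Gamma(\nu)^{-2}$ times

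$$\frac12\int d^dx\,\Big[\sum_j\langle A_j^{\rm sh},\Box^{\nu+j-s}A_j^{\rm sh}\rangle-\sum_j\langle\chi_j^{\rm sh},\Box^{\nu+j+2-s}\chi_j^{\rm sh}\rangle\Big].$$

This is the conformal field action of [1], obtained here without continuation in $d$.

## VII. Boundary of arbitrary shape

Let $X$ be a compact $(d+1)$-dimensional Riemannian manifold of constant curvature with smooth boundary $\Sigma$. Let $z$ be the distance from $\Sigma$. In frames parallel along the normal geodesics, define components by (2.10) with $\omega=1$, and define $h,w_j,v_j$ by (4.1). The operators $\nabla_\pm$ are those of the induced metric. The bulk Lagrangian is Fronsdal's, in the form $\frac12\langle\mathcal D\Phi,\mu\mathcal D\Phi\rangle-\frac12|C_{\rm st}\Phi|^2$ plus mass terms.

**Theorem 4.** *There are local $\Pi$, $\mathcal K_j$ and $\Lambda$, which differ from those of Sec. IV at $W=0$ only by terms without derivatives, with the following properties.*

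*(a) Equation (4.4) holds. The quantities $h,w_j,\Pi,\mathcal K_j$ are invariant under gauge transformations with $\Xi|_\Sigma=0$.*

*(b) The operator $-\Delta$ with boundary conditions*

$$h=0,\qquad \mathcal K_j=0,\qquad C_{\rm st}\Phi=0 \tag{7.1}$$

*is strongly elliptic with respect to the cone $\mathbb C\setminus(0,\infty)$.*

*(c) Consider smooth solutions of Fronsdal's equation modulo gauge transformations with $\Xi|_\Sigma=0$. The map from this space to the data $(h,\mathcal K_j)$ has finite-dimensional kernel and cokernel.*

*If $\mathcal K_j=0$ is replaced by $w_j=0$ in (7.1), the problem is not elliptic for any $s\ge2$.*

The proof is in Appendix D. Strong ellipticity means that the boundary problem with frozen coefficients and spectral parameter $\lambda\notin(0,\infty)$ has no decaying solution unless $(p,\lambda)=(0,0)$. By the standard theory [15], it implies that the boundary problem is Fredholm, that the spectrum is discrete, and that the heat trace exists and has an asymptotic expansion.

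By (a), the gauge transformation maps Dirichlet eigenfunctions of $\Delta_{\rm gh}$ to fields obeying (7.1). The conditions are therefore compatible with Dirichlet ghosts.

## VIII. Conclusions

The relation between the bulk action and the gauge invariant shadow vertex holds exactly at finite cutoff, once the higher-spin mean curvature is fixed instead of the Weyl modes. The same conditions give a strongly elliptic problem for every spin and every boundary shape. Several questions remain open.

(i) Our results are Euclidean. We make no claim about the Lorentzian initial-boundary problem.

(ii) We showed that the counterterms (6.2) leave the solution stationary. We have not proved uniqueness for the higher-derivative boundary problem that they define.

(iii) Theorem 4 makes one-loop computations with a finite boundary accessible for all spins. We have not carried them out.

(iv) Fermions, mixed-symmetry fields and interactions are not treated here.

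## Appendix A: CFT adapted Lagrangian for curved slices

**Gauge invariance.** Inserting (2.6) in (2.7) and using $g_{j+1}=\kappa_jf_j$, the terms with $\xi_{j\pm1}$ cancel:

$$\delta U_j=(g_j^2R_jL_j-\kappa_{j-1}^2\nabla_+\nabla_-)\xi_j,\qquad \delta V_j=(f_j^2L_{j+1}R_{j+1}-\nabla_-\nabla_+)\xi_j. \tag{A1}$$

From (2.5),

$$R_jL_j-L_{j+1}R_{j+1}=kr_j. \tag{A2}$$

Using (2.4) and the identity $2j(j+d-2)+f_j^2r_j=b+a_j^2$, we obtain

$$\delta C_j=D_{j+1}\xi_j. \tag{A3}$$

Equation (2.5) also gives $D_jL_j=L_jD_{j+1}$ and $D_{j+1}R_j=R_jD_j$. So $DG=GD$, where $D$ acts on $\xi_j$ as $D_{j+1}$, and hence $(D-GC)G=0$. Finally, $C=-G^\dagger$ for the metric $\sum|A_j|^2-\sum|\chi_j|^2$, so (2.9) are the Euler–Lagrange equations of (2.8).

**Identification with the Fronsdal field.** In an adapted frame, $\omega^{-1}\mathcal D$ is the connection of $dz^2+\gamma$ plus $W$ times constant spin matrices. After (2.10), the gauge transformation therefore has the form $G_{(1)}+WG_{(0)}$. Here the subscript is the number of derivatives, and the coefficients do not depend on the background. The planar case fixes them, which gives (2.6).

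The bulk curvature is $\omega^2(k-W^2)$, and $W'=k-W^2$. Commutators of slice derivatives are $k$ times constant matrices. So both the transformed Fronsdal operator and the Euler–Lagrange operator of (2.8) have the form

$$E_{(2)}+WE_{(1)}+W^2E_{(0)}+k\tilde E_{(0)},$$

with symmetrized derivatives and universal coefficients. The planar case shows that the first three terms agree. The difference is then an algebraic operator that annihilates every $G\xi$. The values of $G\xi$ at a point span the fibre, so the difference vanishes.

**$T$ is an isometry.** In either set of variables, the principal symbol of the field equation at a real covector $P$ is $-P^2$ times the projector onto the de Donder subspace along the gauge directions. Hence $T$ intertwines these symbols. The Lagrangians also agree, so $\langle\cdot,\mu\,\cdot\rangle$ and the pullback of $\sum|A_j|^2-\sum|\chi_j|^2$ coincide whenever one argument lies in a de Donder subspace.

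These subspaces span the fibre, because a polynomial $\mu$-orthogonal to all of them is divisible by $\alpha P$ for every $P$. So the two metrics agree. The principal parts of $C_{\rm st}$ and $C$ also correspond, since they have the same kernel and satisfy $CG=-P^2$.

## Appendix B: Derivation of the boundary term

Varying $\int\mathcal L$ produces the boundary term $-\int_\Sigma\theta$, with

$$\theta=\sum_{j=0}^s\langle\delta A_j,L_{j-1}A_j\rangle-\sum_{j=0}^{s-2}\langle\delta\chi_j,L_{j+1}\chi_j\rangle-\sum_{j=0}^{s-1}\langle g_j\delta A_j-f_j\delta\chi_j,\,U_j-V_j\rangle .$$

From (2.3) and (2.7), for $j\le s-1$ and $j\le s-2$ respectively,

$$L_{j-1}A_j=\frac{U_j}{g_j}+\frac{\nabla_+\chi_{j-1}}{f_{j-1}}+r_{j-1}WA_j,\qquad L_{j+1}\chi_j=\frac{V_j+\nabla_-A_{j+1}}{f_j}.$$

We substitute these expressions and collect three groups of terms.

**i)** For $j\le s-2$, the terms with $U_j$ and $V_j$ are

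$$\Big\langle\delta A_j,\frac{g_j^2V_j-f_j^2U_j}{g_j}\Big\rangle-\Big\langle\delta\chi_j,\frac{g_j^2V_j-f_j^2U_j}{f_j}\Big\rangle=-\langle\delta w_j,\mathcal K_j\rangle .$$

**ii)** For $j=s-1$ they reduce to $\langle\delta A_{s-1},V_{s-1}\rangle=-\langle\delta A_{s-1},\nabla_-A_s\rangle$. Together with the $j=s$ term, and after integration by parts, this gives

$$\langle\delta h,\Pi\rangle+\delta\langle A_s,\nabla_+A_{s-1}\rangle .$$

**iii)** The remaining terms are

$$\sum_jr_{j-1}W\langle\delta A_j,A_j\rangle+\sum_j\frac1{f_j}\big(\langle\delta A_{j+1},\nabla_+\chi_j\rangle-\langle\delta\chi_j,\nabla_-A_{j+1}\rangle\big).$$

After integration by parts, this is the variation of the first two sums in (4.3).

Thus, up to a divergence on $\Sigma$,

$$\theta=\langle\delta h,\Pi\rangle-\sum_j\langle\delta w_j,\mathcal K_j\rangle+\delta\Lambda, \tag{B1}$$

which proves Theorem 1(a). The only differential identity used was $\nabla_+^\dagger=-\nabla_-$.

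The variations of $h$, $\Pi$ and $w_j$ follow directly from (2.6), using $g_{s-1}=1$ and $L_j-R_{j+1}=r_jW$. By (A1) and (A2),

$$f_jg_j\,\delta\mathcal K_j=\big(kf_j^2g_j^2r_j+g_j^2\nabla_-\nabla_+-f_j^2\kappa_{j-1}^2\nabla_+\nabla_-\big)\xi_j .$$

Using $g_j^2=1+f_j^2$, Eq. (2.4), and $g_j^2r_j=s(s+d-3)-j(j+d-3)$, we arrive at (4.7). This proves (b).

For (c), note that $\delta_\xi S$ is the symmetric bilinear form of $S$ evaluated on $\phi$ and $G\xi$. Apply (4.4) to the solution $G\xi$, with $\phi$ as the variation, and use (4.5). ∎

## Appendix C: Derivation of the effective actions

Since $g_j^2-f_j^2=1$, the pair $(C_j,\mathcal K_j)$ is an invertible combination of $(U_j,V_j)$. Also $V_{s-1}=-\nabla_-A_s$. Hence the conditions $h=0$, $\mathcal K_j=0$, $C_j=0$ on $\Sigma$ are equivalent to

$$A_s=0,\qquad U_j=0\ \ (j\le s-1),\qquad V_j=0\ \ (j\le s-2). \tag{C1}$$

**Lemma.** *Let $\partial_\pm$ act on plane waves of real momentum, and let ${\rm Re}\,m>0$. The system*

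$$A_s=0,\qquad g_jmA_j+\kappa_{j-1}\partial_+\chi_{j-1}=0\ \ (j\le s-1),\qquad f_jm\chi_j+\partial_-A_{j+1}=0\ \ (j\le s-2) \tag{C2}$$

*has only the zero solution.*

*Proof.* The second equation gives $A_0=0$ and $f_jmA_{j+1}=-\partial_+\chi_j$. The third then becomes

$$(f_j^2m^2-\partial_-\partial_+)\chi_j=0 .$$

The matrix $-\partial_-\partial_+$ is Hermitian and non-negative, $f_j>0$, and $m^2\notin(-\infty,0]$. Hence $\chi_j=0$, and then $A_{j+1}=0$. ∎

**Theorem 2: existence.** For $p\ne0$, Eq. (2.4) gives $-\partial_-\partial_+\ge p^2$. So $\partial_+$ is injective, and $M_j$ is negative definite by (4.7).

Decompose $h=h^\perp+\partial_+\eta$. Choose $\xi$ with $\xi_{s-1}=\eta$ and $\xi_j=M_j^{-1}\mathcal K_j$, $j\le s-2$, on $\Sigma$. Put $u_j=\sqrt z\,K_{a_j-1/2}(pz)$. These functions have no zeros and satisfy

$$D_ju_j=0,\qquad L_ju_{j+1}=-pu_j,\qquad R_ju_j=-pu_{j+1}. \tag{C3}$$

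Let $\phi^\perp$ have the single component $A_s=h^\perp u_s(z)/u_s(\epsilon)$. It solves (2.9) and has $C_j=\mathcal K_j=0$. By (4.5), $\phi^\perp+G\xi$ is a solution with the required data.

**Uniqueness.** Take a solution with zero data. Since $u_{j+1}(\epsilon)\neq0$, the equation $D_{j+1}\xi_j=-C_j$ has a decaying solution with $\xi_j(\epsilon)=0$. By (A3), this gauge transformation sets $C_j=0$, and by (4.5) it preserves the data.

Now $D\phi=0$, so $A_j$ and $\chi_j$ are constant multiples of $u_j$ and $u_{j+2}$. By (C3), both $U_j$ and $V_j$ are multiples of $u_{j+1}$. The conditions (C1) become the system (C2), with $m=p$, for the constant coefficients. The Lemma gives $\phi=0$.

**The action.** For $\mathcal K_j=0$ we may take $\xi_j=0$ for $j\le s-2$. Then (4.5) and (C3) give

$$\Pi=-\frac{p\,K_{\nu-1}(p\epsilon)}{K_\nu(p\epsilon)}\,h^\perp .$$

Equation (4.10) yields (5.1).

Under a gauge transformation of the shadow field, the first-order variation of the bracket in (5.2) is

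$$-2\,{\rm Re}\sum_j(-p^2)^{j+1-s}\langle\xi_j,C_j^{\rm sh}\rangle .$$

This vanishes by the constraint, which is itself gauge invariant. Use $\xi_{s-1}$ to make $A_s^{\rm sh}$ transverse. Then use $\xi_{s-2},\dots,\xi_0$ in turn to remove $\chi^{\rm sh}_{s-2},\dots,\chi^{\rm sh}_0$. The constraint becomes $g_jA_j^{\rm sh}=-\partial_-A_{j+1}^{\rm sh}$, so $A_j^{\rm sh}=0$ for $j<s$. The bracket therefore equals $|h_{\rm sh}^\perp|^2$. ∎

**Proof of the Proposition.** Let $\eta\ne0$ be a transverse traceless plane wave of rank $s-3$. Take $\phi=G\xi$, where on $\Sigma$

$$\xi_{s-3}=\eta,\qquad \xi_{s-2}=t\,\partial_+\eta,\qquad t=-\frac{\epsilon}{g_{s-2}r_{s-2}},$$

and all other parameters vanish. Then $h=0$. By (4.6) and $\partial_-\partial_+\eta=-p^2\eta$, all $w_j$ vanish except

$$w_{s-3}=g_{s-3}\Big(\kappa_{s-3}\,t\,p^2+\frac{f_{s-3}r_{s-3}}{\epsilon}\Big)\eta .$$

This vanishes when $p^2\epsilon^2=f_{s-3}^2r_{s-3}r_{s-2}$, which is (5.3).

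The solution has $\Pi=-t\,\partial_+^3\eta\ne0$, so it cannot be removed by parameters vanishing on $\Sigma$. By (4.9), any solution with the same momentum and $w_j=0$ has $h$ orthogonal to $\partial_+^3\eta$. Hence the data $h=\partial_+^3\eta$, $w_j=0$ admit no solution. ∎

**Proof of Theorem 3.** A smooth $\Phi$ has components $\phi=O(e^{-(d-1)z/2})$, so the centre contributes no boundary terms.

Apply (4.9) to a solution with $\mathcal K_j=0$ and to $G\xi$, where only $\xi_{s-1}$ is non-zero. This gives $\nabla_-\Pi=0$. By (4.10), only $h^\perp$ and $\Pi=L_{s-1}A_s^\perp$ contribute to the action.

The transverse part of (2.9) is $D_sA_s^\perp=0$. On the harmonic $\ell$ it reads

$$u''=\Big(m^2+\frac{\nu^2-\frac14}{\sinh^2z}\Big)u .$$

The decaying solution is $u=P^{-m}_{\nu-1/2}(\coth z)$. It has no zeros, because the potential is positive. The Legendre recurrence gives

$$L_{s-1}u=-(\ell-s+2)\,P^{-m}_{\nu-3/2}(\coth z),$$

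and (5.4) follows.

For existence, note that $u$ is $e^{-mz}$ times an analytic function of $e^{-2z}$. In ball coordinates $y$, with $|y|=e^{-z}$, the corresponding $\Phi$ is a polynomial tensor field times a smooth function of $y^2$. It is therefore smooth at the centre. The longitudinal part of $h$ is supplied by $G\xi$, with $\xi_{s-1}$ supported near $\Sigma$. ∎

## Appendix D: Proof of Theorem 4

**(a)** The boundary term in the variation of the bulk action is

$$\theta=\langle\delta\Phi,\mu(\mathcal D_z\Phi-\alpha^zC_{\rm st}\Phi)\rangle .$$

By Appendix A, in components this equals the $\theta$ of Appendix B at $W=0$, plus a term $\langle\delta\phi,Z\phi\rangle$. The operator $Z$ is algebraic and built from the second fundamental form. The derivation of (B1) is valid on any closed $\Sigma$.

Write $\phi=(q,v)$ with $q=(h,w_j)$, and let

$$\Omega(\phi,\phi')=\int_\Sigma\big[\theta(\phi,\phi')-\theta(\phi',\phi)\big]$$

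be the Green form. If $\xi|_\Sigma=0$, then $\Omega(G\xi,\phi')=0$ for every $\phi'$. Indeed, $G\xi$ solves the field equation, and the other bulk integral in Green's formula vanishes by the Bianchi identity.

On $\Sigma$ such a field has $q=0$, while $v=\partial_z\xi$ is arbitrary. Taking $\phi'$ of the same kind shows that the block $Z_{vv}$ is symmetric. Therefore

$$\langle\delta\phi,Z\phi\rangle=\langle\delta q,\,Z_{qq}q+Z_{qv}v-Z_{vq}^Tv\rangle+\delta\Big(\langle v,Z_{vq}q\rangle+\tfrac12\langle v,Z_{vv}v\rangle\Big).$$

Absorb the first term into $\Pi$ and $\mathcal K_j$, and the second into $\Lambda$. Then (4.4) holds.

The identity $\Omega(G\xi,\phi')=0$ now reads

$$\int_\Sigma\Big(\langle h',\Pi(G\xi)\rangle-\sum_j\langle w'_j,\mathcal K_j(G\xi)\rangle\Big)=0$$

for all $h'$ and $w_j'$. Hence $\Pi$ and $\mathcal K_j$ are invariant.

**(b)** The number of conditions in (7.1) equals the number of components of $\Phi$. Freeze the coefficients and drop lower-order terms. The decaying solutions of $-\Delta\Phi=\lambda\Phi$ are constant multiples of $e^{ipx-mz}$ with $m^2=p^2-\lambda$. For $\lambda\notin(0,\infty)$ and $(p,\lambda)\ne(0,0)$, we can take ${\rm Re}\,m>0$.

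The frozen boundary conditions are (C1) with $L_j=R_j=-m$. This is the system (C2), and the Lemma gives $\Phi=0$.

**(c)** The Dirichlet problem for $\Delta_{\rm gh}$ is Fredholm. So, subject to finitely many linear conditions, a solution with $h=\mathcal K_j=0$ can be brought to the gauge $C_{\rm st}\Phi=0$ by a parameter vanishing on $\Sigma$. It then solves $\Delta\Phi=0$ with (7.1), and by (b) such fields form a finite-dimensional space.

For the cokernel, (b) implies that for data in a subspace of finite codimension we can solve $\Delta\Phi=0$ with the given $h,\mathcal K_j$ and with $C_{\rm st}\Phi|_\Sigma=0$. We choose the solution to depend linearly on the data. Since $\Delta_{\rm gh}C_{\rm st}\Phi=C_{\rm st}\Delta\Phi=0$, the field $C_{\rm st}\Phi$ lies in the finite-dimensional Dirichlet kernel of $\Delta_{\rm gh}$. It vanishes after finitely many further conditions on the data, and then $\Phi$ solves Fronsdal's equation.

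**Dirichlet conditions.** In the frozen problem with $\lambda=0$, take $\phi=G\xi$, where $\xi_{s-2}$ is a transverse traceless multiple of $e^{ipx-|p|z}$ and all other parameters vanish. By (4.5), (4.6) and (A3) at $W=k=0$, this non-zero decaying solution has $h=w_j=C_j=0$. So the Dirichlet problem is not elliptic for $s\ge2$. ∎
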